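# The measured Higgs mass from asymptotically safe gravity with a neutrino-induced dark portal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asymptotically safe gravity may fix the Higgs quartic coupling, but at the central value of the top mass the resulting Higgs mass is about 3.5 GeV too large. Eichhorn, Pauly and Ray found in a toy model that a dark scalar and a dark Dirac fermion can lower the prediction through sizeable mixing. We couple the same dark fields to the full Standard Model and allow a Yukawa coupling between the dark fermion and the lepton doublets. The induced portal reverses the sign with which heavy neutrinos contribute to the Higgs mass. At one loop, with gravitational contributions linear in the couplings, we find a fixed point at which the dark sector has a single free parameter. We prove that, for suitable gravitational coefficients, a trajectory from this fixed point reproduces the measured gauge couplings, top mass and Higgs mass, with a potential bounded from below and negligible mixing. The mechanism also works at the free matter fixed point. At leading logarithmic order, the Higgs and neutrino masses fix the dark fermion mass near $10^{14}$ GeV.

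## 1 Introduction

With a Higgs mass of 125 GeV, the quartic coupling of the Standard Model (SM) is small and slightly negative at the Planck scale $M_{\rm Pl}$ [1]. Asymptotically safe gravity offers a reason for its smallness: metric fluctuations drive it towards zero, as Shaposhnikov and Wetterich observed before the Higgs discovery [2]. The sign is harder to explain. A vanishing Planck-scale coupling gives a Higgs mass near 129 GeV [1,3], unless the top pole mass is close to 171 GeV.

New fields can close this gap. If they come with several adjustable couplings, however, little remains of the prediction. Eichhorn, Pauly and Ray [4] therefore used a dark sector in which asymptotic safety leaves only one free parameter [5]. They obtained shifts of order GeV at mixing angles $\sin\alpha\sim0.3$. Their visible sector had one real scalar, one fermion and no gauge fields, with a reference scalar mass of about 73 GeV. Whether such a dark sector can produce the measured Higgs mass in the SM was left open.

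We show that it can, once the dark fermion also acts as a pair of right-handed neutrinos. Sec. 2 specifies our approximation, and Sec. 3 reviews the SM input and earlier proposals. In Sec. 4 we state and derive the results, all analytically. We conclude in Sec. 5.

## 2 Asymptotically safe gravity with matter

### 2.1 Predictions from a fixed point

An asymptotically safe Renormalization Group (RG) trajectory approaches a fixed point as the scale $k$ goes to infinity. The critical exponents $\theta$ are minus the eigenvalues of $\partial\beta_i/\partial g_j$ at that point. Directions with ${\rm Re}\,\theta>0$ are relevant and each carries a free parameter. Those with ${\rm Re}\,\theta<0$ are irrelevant and are determined by the relevant ones. Evidence for a gravitational fixed point, beginning with [6], is reviewed in [7].

### 2.2 The gravitational contributions

We use one-loop matter beta functions. Above $M_{\rm Pl}=1.22\times10^{19}$ GeV we add

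$$
\beta_g\supset-f_g\,g,\qquad \beta_y\supset-f_y\,y,\qquad \beta_\lambda\supset+f_\lambda\,\lambda \tag{2.1}
$$

for all gauge, Yukawa and quartic couplings. The positive constants $f_i$ depend on the gravitational fixed point, and we treat them as parameters. This is the usual approximation in phenomenological studies [2,8,9]. It is also used for the SM in Sec. 3.3 of [4], where $f_s=-f_\lambda$. It omits the non-minimal couplings kept in the toy model of [4,5]. As in [4], we assume that the scalar mass parameters stay relevant.

We write

$$
s=\frac{\ln(M_{\rm Pl}/k)}{16\pi^2},\qquad F_i=16\pi^2f_i,\qquad F\equiv F_y .
$$

A dot denotes $d/ds$, so that the flow runs from the ultraviolet (UV) to the infrared (IR). A subscript 0 denotes a value at $s=0$. The $F_i$ are dropped from all flow equations for $s>0$.

## 3 Review: the Higgs mass and Planck-scale boundary conditions

### 3.1 The Standard Model

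Two-loop matching and three-loop running give the following couplings at $M_{\rm Pl}$ (Sec. 4.1 of [1], masses in GeV):

$$
\begin{aligned}
&\sqrt{5/3}\,g_Y=0.6154,\qquad g_2=0.5055,\qquad g_3=0.4873,\\
&y_t=0.3825+0.0051\,(M_t-173.34)-0.0021\,\epsilon,\\
&\lambda=-0.0143-0.0066\,(M_t-173.34)+0.0018\,\epsilon+0.0029\,(M_h-125.15).
\end{aligned}\tag{3.1}
$$

Here $\epsilon=(\alpha_s(M_Z)-0.1184)/0.0007$. For $M_h=125.20$ GeV, $\alpha_s=0.1180$ and $M_t=172.57$ GeV [10], one finds $\lambda=-0.010$. Setting $\lambda=0$ would raise $M_h$ by 3.5 GeV.

Let $\bar T(s)$ and $\bar\lambda(s)$ be the one-loop SM trajectories of $y_t^2$ and $\lambda$ through (3.1). An extension that decouples at a scale $M$ reproduces the measured masses if it matches these trajectories at $M$. Higher loops are thereby dropped only between $M$ and $M_{\rm Pl}$, and in both theories alike. We allow any input with

$$
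0.142\le\bar T_0\le0.147,\qquad -0.013\le\bar\lambda_0\le-0.009 . \tag{3.2}
$$

This covers top masses from 172.41 to 173.0 GeV.

### 3.2 A heavy portal scalar

For the Higgs doublet $H$ and a real dark scalar $\phi_d$, the quartic potential is

$$
V=\lambda_H(H^\dagger H)^2+\lambda_P\,H^\dagger H\,\phi_d^2+\tfrac14\lambda_d\,\phi_d^4 .
$$

If $\phi_d$ has a large vacuum expectation value $v_d$, integrating it out at tree level leaves the SM with quartic coupling [11]

$$
\lambda_{\rm eff}=\lambda_H-\delta,\qquad \delta=\lambda_P^2/\lambda_d .
$$

For $\lambda_P<0$, boundedness of $V$ requires $\lambda_{\rm eff}\ge0$. If all three couplings are positive, $V$ is bounded for either sign of $\lambda_{\rm eff}$. We will need the second case.

### 3.3 Proposals within asymptotic safety

Gravity sets the portal of an otherwise decoupled scalar to zero [12]. In [4,5] it is regenerated by non-minimal couplings, which requires an interacting matter fixed point.

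Other ways to adjust the Higgs mass use a $B-L$ gauge sector [13], or an electroweak triplet with additional Yukawa and cubic couplings [14]. Ref. [15] uses coloured fermions of large hypercharge and fits $f_\lambda$, with $\lambda_H$ running negative. A second relevant direction in the Higgs potential [16] and corrections from top-antitop composites [17] have also been proposed.

Seesaw sectors have been studied in asymptotic safety [14,18] and, with a singlet scalar, under multiple-point conditions [19]. It is also known that heavy neutrinos induce a portal, see, e.g., [20]. We combine this loop with the threshold effect of [11]. To our knowledge, the resulting sign reversal and its consequence for the Higgs mass prediction are new.

## 4 Higgs mass with a neutrino-induced portal

We write the dark Dirac fermion as two Weyl singlets $N_1,N_2$ and add to the SM

$$
-\mathcal L\supset Y_{\alpha i}\,(L_\alpha\!\cdot\! H)N_i+\tfrac12B_{ij}\,\phi_dN_iN_j+{\rm h.c.}
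$$

The discrete chiral symmetry $N\to iN$, $\phi_d\to-\phi_d$ extends to the leptons by $L\to-iL$, $e^c\to ie^c$. It forbids a bare mass for $N$ and odd powers of $\phi_d$. The dark sector of [4] is the case $Y=0$, $B=y_d\mathbb 1$. Of the SM Yukawa couplings we keep that of the top quark.

Define $T=y_t^2$, $\mathbf X=Y^\dagger Y$, $\mathbf Z=B^\dagger B$ and

$$
\begin{gathered}
G_\nu=\tfrac94g_2^2+\tfrac34g_Y^2,\qquad G_t=G_\nu+8g_3^2+\tfrac23g_Y^2,\qquad c_g=\tfrac38\big[2g_2^4+(g_2^2+g_Y^2)^2\big],\\
\gamma_H=3T+{\rm Tr}\,\mathbf X-G_\nu,\qquad \gamma_d={\rm Tr}\,\mathbf Z .
\end{gathered}
$$

The dark fields do not affect the gauge couplings at one loop. The general one-loop formulas [21] give

$$
\begin{aligned}
\dot T&=2T\big(F+G_t-\tfrac92T-{\rm Tr}\,\mathbf X\big),\\
\dot Y&=Y\big(F-\gamma_H-\tfrac32\mathbf X-\tfrac12\mathbf Z\big),\\
\dot B&=(F-\gamma_d)B-3B\mathbf Z-\mathbf X^TB-B\mathbf X,
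\end{aligned}\tag{4.1}
$$

and

$$
\begin{aligned}
-\dot\lambda_H&=(F_\lambda+4\gamma_H)\lambda_H+24\lambda_H^2+2\lambda_P^2+c_g-6T^2-2\,{\rm Tr}\,\mathbf X^2,\\
-\dot\lambda_P&=(F_\lambda+2\gamma_H+2\gamma_d+12\lambda_H+6\lambda_d+8\lambda_P)\lambda_P-4\,{\rm Tr}\,\mathbf{XZ},\\
-\dot\lambda_d&=(F_\lambda+4\gamma_d)\lambda_d+18\lambda_d^2+8\lambda_P^2-4\,{\rm Tr}\,\mathbf Z^2 .
\end{aligned}\tag{4.2}
$$

The flavour-symmetric subspace $\mathbf X=X\mathbb 1$, $\mathbf Z=Z\mathbb 1$ is invariant. On it,

$$
\begin{aligned}
\dot T&=2T\big(F+G_t-\tfrac92T-2X\big),\\
\dot X&=2X\big(F+G_\nu-3T-\tfrac72X-\tfrac12Z\big),\\
\dot Z&=2Z\,(F-2X-5Z).
\end{aligned}\tag{4.3}
$$

We decouple the dark sector at tree level at the fermion mass $M=\sqrt Z\,v_d$, and call the corresponding RG time $\tau$. The measured top and Higgs masses are obtained if

$$
T(\tau)=\bar T(\tau),\qquad \lambda_{\rm eff}(\tau)=\bar\lambda(\tau). \tag{4.4}
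$$

We establish three results for this system.

**(UV)** For all positive $f_g,f_y,f_\lambda$ there is a fixed point with $X_*,Z_*>0$ at which the SM gauge and Yukawa couplings vanish and are relevant. All three quartic couplings are positive there, but $\lambda_{\rm eff}<0$. The quartic couplings and all components of $Y$ and $B$, up to flavour rotations, are irrelevant. Thus $v_d$ is the only free parameter of the dark sector.

**(F)** For a degenerate pair $N_{1,2}$, the leading neutrino contribution to $16\pi^2\beta_{\lambda_{\rm eff}}$ is $+4\det\mathbf X$. Without the dark scalar it would be $-2\,{\rm Tr}\,\mathbf X^2$. The neutrinos therefore lower the predicted Higgs mass, whereas in the ordinary seesaw they raise it.

**(IR)** Assume (3.2), $f_\lambda\ge0.2$ and $0.07\le\tau\le0.08$, i.e., $M\approx(0.4\text{–}1.9)\times10^{14}$ GeV. Here $\tau$ may be a constant or any continuous function of the Planck-scale Yukawa couplings. Then a trajectory with the gauge couplings (3.1) exists that satisfies (4.4), has $0.12<X_0<0.33$, and has $\lambda_H,\lambda_P,\lambda_d>0$ for all $k\ge M$. This holds in each of two cases:

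- **(a)** It starts at the fixed point (UV), for every $f_g\ge0.05$ and a suitable $f_y\in(0.002,0.016)$.
- **(b)** It starts at the free matter fixed point, for every $f_y\ge0.02$, $f_g\ge f_y+0.03$ and $Z_0\in[0.05,0.22]$.

### 4.1 The UV regime

With $g_i=T=0$, the flow (4.3) is stationary at

$$
X_*=3F/11,\qquad Z_*=F/11 .
$$

The gauge couplings have $\theta=f_g$ and the quark Yukawa couplings have $\theta=5f_y/11$. The charged-lepton Yukawa couplings are at least as relevant, since $YY^\dagger$ enters their beta function with the additional coefficient $-3/2$.

Up to flavour rotations, a general perturbation is $B=\sqrt{Z_*}(1+\mathbf b)$ with $\mathbf b$ real symmetric, and $Y=\sqrt{X_*}(1+\mathbf e)$ on two lepton flavours with $\mathbf e$ Hermitian. Linearizing (4.1) gives

$$
-\dot{\mathbf e}=3X_*\mathbf e+2X_*{\rm Tr}\,\mathbf e+Z_*\mathbf b,\qquad
-\dot{\mathbf b}=6Z_*\mathbf b+2Z_*{\rm Tr}\,\mathbf b+4X_*{\rm Re}\,\mathbf e .
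$$

In units of $Z_*$, the eigenvalues are 22 and 9 for the traces, $(15\pm\sqrt{57})/2$ for the real traceless parts, and 9 for ${\rm Im}\,\mathbf e$. All are positive, so these directions are irrelevant.

For the rest of this subsection we measure the quartic couplings in units of $Z_*$ and set $\kappa=11f_\lambda/f_y$. Their fixed-point equations are

$$
\begin{aligned}
24\lambda_H^2+2\lambda_P^2+(24+\kappa)\lambda_H&=36, &&\text{(i)}\\
\lambda_P(16+\kappa+12\lambda_H+6\lambda_d+8\lambda_P)&=24, &&\text{(ii)}\\
18\lambda_d^2+8\lambda_P^2+(8+\kappa)\lambda_d&=8. &&\text{(iii)}
\end{aligned}
$$

For $0<\lambda_P<1$, (i) and (iii) each have one positive root, continuous in $\lambda_P$. On these roots the left side of (ii) runs from 0 to more than 24. Hence a positive solution exists. Its Jacobian is

$$
\begin{pmatrix}
24+\kappa+48\lambda_H&4\lambda_P&0\\
12\lambda_P&16+\kappa+12\lambda_H+6\lambda_d+16\lambda_P&6\lambda_P\\
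0&16\lambda_P&8+\kappa+36\lambda_d
\end{pmatrix}.
$$

Since $\lambda_P<1$, each diagonal entry exceeds the sum of the other entries in its column. By Gershgorin's theorem all eigenvalues have positive real part. The quartic couplings do not enter (4.1), so all three are irrelevant.

It remains to find the sign of $\lambda_{\rm eff}$. Eqs. (i) and (iii) give $\lambda_H<0.83$, $\lambda_H<36/(24+\kappa)$ and $\lambda_d<0.49$. Then (ii) gives $\lambda_P>24/(37+\kappa)$, so $\lambda_H<2.32\lambda_P$. If $\lambda_d\ge\lambda_P$, comparing three times (iii) with (ii) would give $12\lambda_H>64\lambda_P$, which is impossible. Therefore $r\equiv\lambda_P/\lambda_d>1$.

The combination ${\rm (i)}-2r\,{\rm (ii)}+r^2\,{\rm (iii)}$ reads

$$
(24+\kappa+24\lambda_H)\lambda_{\rm eff}+8\lambda_P^2(1-r)^2=36-48r+8r^2 .
$$

If $\lambda_{\rm eff}\ge0$, then $1<r\le\lambda_H/\lambda_P<2.32$. The right side is negative in this range, while the left side is not. Hence $\lambda_{\rm eff}<0$, which proves (UV).

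### 4.2 Flow towards the IR

Inserting (4.2) into $\dot\lambda_{\rm eff}=\dot\lambda_H-2r\dot\lambda_P+r^2\dot\lambda_d$ and completing the square gives the identity

$$
\begin{aligned}
-\dot\lambda_{\rm eff}={}&(F_\lambda+a)\lambda_{\rm eff}+c_g-6T^2\\
&+D-4\,{\rm Tr}\,\mathbf Z^2\,(r-\hat r)^2+8\lambda_P^2(1-r)^2,
\end{aligned}\tag{4.5}
$$

where

$$
a=4\gamma_H+24\lambda_H,\qquad \hat r=\frac{{\rm Tr}\,\mathbf{XZ}}{{\rm Tr}\,\mathbf Z^2},\qquad
D=\frac{4({\rm Tr}\,\mathbf{XZ})^2}{{\rm Tr}\,\mathbf Z^2}-2\,{\rm Tr}\,\mathbf X^2 .
$$

In an effective field theory $r$ is arbitrary, and the second line of (4.5) has no definite sign. In asymptotic safety, $\lambda_P$ and $\lambda_d$ are generated entirely by the fermion loops in (4.2), whose ratio is $\hat r$. At leading order in the couplings, $r=\hat r$ and only $D$ survives in that line. For $\mathbf Z\propto\mathbb 1$,

$$
D=2({\rm Tr}\,\mathbf X)^2-2\,{\rm Tr}\,\mathbf X^2=4\det\mathbf X . \tag{4.6}
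$$

This is (F).

To go beyond leading order we must control $r/\hat r$. On the flavour-symmetric subspace, set

$$
p=\frac{\lambda_P}{8XZ},\qquad \ell=\frac{\lambda_d}{8Z^2},\qquad q=\frac p\ell=\frac r{\hat r},
$$

so that $\delta=8X^2pq$. Eqs. (4.2) and (4.3) give

$$
\begin{aligned}
\dot p&=1-p\,(F_\lambda+4F-7X-7Z+12\lambda_H+6\lambda_d+8\lambda_P),\\
\dot\ell&=1-\ell\,(F_\lambda+4F-8X-12Z+18\lambda_d+8\delta).
\end{aligned}\tag{4.7}
$$

The flow of $q$ contains no explicit gravitational, gauge or top contribution:

$$
\ell\dot q=1-q-pE,\qquad E=X+5Z+12\lambda_H+8\lambda_P-12\lambda_d-8\delta . \tag{4.8}
$$

The second line of (4.5) becomes $4X^2\sigma$, with

$$
\sigma=1-2(1-q)^2+128p^2(Z-qX)^2 . \tag{4.9}
$$

Finally, $w=\lambda_{\rm eff}/(4X^2)$ and $w_H=\lambda_H/(4X^2)$ obey

$$
\dot w=-\sigma-\rho-Aw,\qquad \dot w_H=1-32Z^2p^2-\rho-Aw_H, \tag{4.10}
$$

where $\rho=(c_g-6T^2)/(4X^2)$ and $A=F_\lambda+4F-6X-2Z+24\lambda_H$.

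### 4.3 Infrared masses

We now prove (IR). We construct a connected family of trajectories with the correct top mass, and show that the Higgs mass is too large at one end and too small at the other. Throughout, we use that an inequality valid initially persists if the flow points inwards on its boundary.

**Step 1: the SM reference.** For $0\le s\le0.08$,

$$
g_Y^{-2}=4.401+\tfrac{41}3s,\qquad g_2^{-2}=3.913-\tfrac{19}3s,\qquad g_3^{-2}=4.211-14s .
$$

It follows that

$$
\begin{gathered}
0.74\le G_\nu\le0.80,\qquad 2.79\le G_t\le3.51,\qquad 0.136\le c_g\le0.150,\\
0.142\le\bar T\le0.147e^{5.75s}\le0.233 .
\end{gathered}
$$

At $s=0$ we have $G_\nu<0.75$, $G_t<2.8$ and $c_g-6\bar T^2<0.016$. The last bound persists, since $\dot c_g<0.56$ while $6\bar T^2$ grows at a rate above 0.84.

The SM quartic coupling obeys $\dot{\bar\lambda}=6\bar T^2-c_g-\bar a\bar\lambda$, with $\bar a=12\bar T-4G_\nu+24\bar\lambda$. While $-0.017\le\bar\lambda\le0$, we have $-1.91<\bar a<0$ and thus $-0.049\le\dot{\bar\lambda}\le0.13e^{11.5s}-0.136$. Integrating from (3.2) gives

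$$
-0.017<\bar\lambda<0\qquad(0\le s\le0.08). \tag{4.11}
$$

**Step 2: matching the top mass.** The ratios $u=T/X$ and $z=Z/X$ satisfy

$$
\frac{\dot u}u=X(3+z-3u)+2(G_t-G_\nu),\qquad \frac{\dot z}z=X(3+6u-9z)-2G_\nu . \tag{4.12}
$$

In particular, $u$ increases whenever $u\le1$. Suppose $u_0\ge0.4$. Then $X\le2.5T$ for $s\ge0$, and $\dot T\ge2T(2.79-9.5T)>0$ for $T<0.29$. So if $T$ ever exceeds 0.233, then $T(\tau)>\bar T(\tau)$.

Next, $b=\ln(T/\bar T)$ obeys $\dot b=-9(T-\bar T)-4X$ and can cross zero only downwards. So $T_0<0.142$ implies $T(\tau)<\bar T(\tau)$.

Call a trajectory *matched* if $T(\tau)=\bar T(\tau)$. On $[0,\tau]$ it has

$$
\begin{gathered}
\bar T\le T\le0.233,\qquad Z\le Z_0,\qquad X\le X_m\equiv\max(X_0,0.11),\\
b\le4.4X_m(\tau-s).
\end{gathered}\tag{4.13}
$$

The bound on $X$ holds because $\dot X<0$ for $X\ge0.11$. The bound on $b$ follows by integrating $-\dot b\le2.1b+4X_m$ backwards from $b(\tau)=0$.

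**Step 3: a connected family of matched trajectories.** Consider case (a). For $s<0$, each $g_i^2$ has logarithmic growth rate at least $2(F_g-1.56)>12.6$. Therefore

$$
1\le\Gamma(s)\equiv\exp\Big(2\int_{-\infty}^sG_\nu\,ds'\Big)\le e^{0.75/6.3}<\tfrac87 .
$$

Applying (4.3) to $Z$, $X/\Gamma$ and $T+X$ in turn gives

$$
Z\le\frac F5,\qquad X\le\frac27\Gamma F<\frac F3,\qquad T+X\ge\frac F5\qquad(s\le0). \tag{4.14}
$$

The last bound uses $\dot T+\dot X\ge2(T+X)[0.9F-4.5(T+X)]$.

At fixed gauge couplings, the trajectories leaving the fixed point are labelled by $c=\lim_{s\to-\infty}Te^{-10Fs/11}$. By the unstable manifold theorem they depend continuously on $(c,F)$. The vector $\chi=\partial_c(\ln T,-\ln X,\ln Z)$ starts from $(1/c,0,0)$ and obeys

$$
\dot\chi=\begin{pmatrix}-9T&4X&0\\6T&-7X&Z\\0&4X&-10Z\end{pmatrix}\chi .
$$

The off-diagonal entries are non-negative, so $\chi_1>0$ and $\chi_2,\chi_3\ge0$. Thus $u_0$ increases strictly with $c$, starting from zero.

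We claim that $u_0$ reaches $4/3$. After a shift of $s$, the limit $c\to\infty$ switches off the gauge couplings. The resulting flow converges to $\hat x=(10,7,9)F/59$, where $x=(T,X,Z)$. Indeed, Volterra's function $\sum_in_i(x_i-\hat x_i\ln x_i)$ with $n=(6,4,1)$ has derivative

$$
-2\,(x-\hat x)^T\begin{pmatrix}27&12&0\\12&14&2\\0&2&5\end{pmatrix}(x-\hat x),
$$

and this matrix is positive definite. At $\hat x$ one has $u=10/7$ and $z=9/7$. For large $c$, the trajectory therefore enters the region $u>4/3$, $\Gamma z>8/7$ at some $s<0$. It stays there until $s=0$ by (4.12): on the boundary $u=4/3$ one has $z>1$, and on the boundary $\Gamma z=8/7$ one has $3+6u-9z\ge11-72/7>0$.

We may thus use $(F,u_0)\in[0.3,5]\times[0.4,4/3]$ as continuous coordinates. By (4.14), $T_0<0.134$ at $F=0.3$ and $T_0>0.28$ at $F=5$. By Step 2, $T(\tau)-\bar T(\tau)$ has opposite signs on these two edges. The zero set of such a continuous function contains a connected set $\mathcal C$ joining the other two edges.

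At $u_0=0.4$, a matched trajectory has $X_0\ge0.355$. At $u_0=4/3$ it has $X_0\le0.175$, so (4.13) gives $T_0<0.157$ and hence $X_0<0.12$. Thus $\mathcal C$ crosses the whole strip $0.12\le X_0\le0.33$.

In the strip, (4.13) and (4.14) give $T_0\le0.166$ and $0.36<F<2.5$, which is the stated range of $f_y$. For $s\le0$ it follows that

$$
X\le0.84,\qquad Z\le0.5,\qquad 7(X+Z)\le4F,\qquad F+2.8<F_g-1.56 . \tag{4.15}
$$

At the two edges of the strip, again for $s\le0$,

$$
\begin{aligned}
X_0=0.12:&\quad X\le0.46,\quad Z\le0.274,\\
X_0=0.33:&\quad u\le0.504,\quad Z_0\le0.221 .
\end{aligned}\tag{4.16}
$$

The first line follows from $T_0\le0.154$, which gives $F\le1.37$. The second follows from (4.12), which gives $u\le u_0$ and $z\le(1+2u_0)/3$.

In case (b), use the rectangle $(T_0,X_0)\in[0.14,0.24]\times[0.12,0.33]$. Since $F>3.1$, the couplings $T,X,Z$ decrease monotonically to zero towards the UV. Step 2 again provides $\mathcal C$, and (4.15) and (4.16) hold on it. In the UV limit,

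$$
(p,\ \ell,\ w_H,\ w)\to\frac{(1,\ 1,\ \tfrac32u^2+1,\ \tfrac32u^2-1)}{F_\lambda+4F},
$$

with $u$ at its limiting value. The remaining steps apply to both cases.

**Step 4: the potential is bounded from below.** Take any matched trajectory in the strip. By the last inequality in (4.15), $c_g/T^2$ and $c_g/X^2$ decrease towards the UV. Hence $\rho\le0.016/(4X_0^2)<0.28$ for $s\le0$. For $s\ge0$, the bound $\dot X/X\ge-2.73$ gives $X\ge0.8X_0$, so $\rho<0.44$.

As long as the quartic couplings are positive, (4.7) and (4.15) give $p\le1/F_\lambda<0.032$ for $s\le0$. For $s\ge0$ they give $\dot p\le1+5.81p$, so $p\le0.153$. Thus $Xp<0.051$ and $Zp<0.077$ throughout. No quartic coupling can then reach zero, because

$$
\begin{aligned}
\dot\lambda_P\big|_{\lambda_P=0}&=8XZ>0,\\
\dot\lambda_d\big|_{\lambda_d=0}&=8Z^2(1-64X^2p^2)>0,\\
\dot w_H\big|_{w_H=0}&>1-0.19-0.44>0 .
\end{aligned}
$$

The quadratic terms in (4.2) damp positive couplings, so the solution is finite up to $\tau$.

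At both edges of the strip, $X+Z\le0.56$ for $s\ge0$, which improves the bound to $p\le0.138$. For $q\ge1$ we then have $12\lambda_d=96Z^2p/q<5Z$, and so $-pE\le64X^2p^2q\le0.134q$. By (4.8), $\dot q<0$ for all $q\ge1.2$. Hence $q<1.2$ at both edges, at the fixed point and along the flow.

For $s>0$, the mismatch $\Delta=\lambda_{\rm eff}-\bar\lambda$ obeys

$$
\dot\Delta=-4X^2\sigma+6(T^2-\bar T^2)-a\Delta+|\bar\lambda|\,(a-\bar a), \tag{4.17}
$$

where $a-\bar a=24(\lambda_H+|\bar\lambda|)+8X+12(T-\bar T)>0$.

**Step 5: at $X_0=0.12$ the Higgs is too heavy.** Eqs. (4.9) and (4.16) give $\sigma\le1.04$ for $s\le0$ and $\sigma\le1.19$ for $s\ge0$. Since $A\ge31.5$ for $s\le0$, (4.10) gives $w_0\ge-1.32/31.5$. Therefore $\lambda_{\rm eff}(0)>-0.0025$ and $\Delta(0)>0.0065$.

For $s\ge0$ we have $\delta\le0.0191$. While $0\le\Delta\le0.0065$, this gives $\lambda_H=\bar\lambda+\Delta+\delta<0.026$ and $a<1.5$. Dropping the positive terms in (4.17),

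$$
\dot\Delta\ge-0.0576\times1.19-1.5\times0.0065>-0.0783 .
$$

Hence $\Delta(\tau)>0.0065-0.08\times0.0783>2\times10^{-4}$.

**Step 6: at $X_0=0.33$ the Higgs is too light.** For $s\ge0$, (4.3) gives $X\ge0.33e^{-2.45s}>0.27$. In particular $\gamma_H>0$ and $a>0$.

We first show that $\lambda_{\rm eff}<0$ and $q>0.73$ at all scales. If $\lambda_{\rm eff}\le0$, then $\lambda_H\le\delta$. Together with $8\lambda_P\le12\lambda_d+\frac43\delta$, this gives

$$
pE\le p\big(X+5Z+\tfrac{16}3\delta\big)\le0.199+0.089q .
$$

So $\dot q>0$ for all $q\le0.73$. Conversely, $0.73\le q<1.2$ implies $\sigma>0.85$. Moreover $-\rho<0.39$ for $s\le0$ by (4.16), and $-\rho<0.66$ for $s\ge0$ by (4.13). So $\dot w<0$ at $w=0$. Both inequalities hold in the UV, by (UV) in case (a) and by Step 3 in case (b). They therefore persist.

Next, (4.10) gives $w_H(0)\le1.39/31.5$, so $\lambda_H(0)<0.02$. For $s\ge0$, $\dot\lambda_H\le4X^2+6T^2-c_g<0.63$. Using (4.11) and (4.13), the terms of (4.17) obey

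$$
\begin{aligned}
4X^2\sigma&\ge0.37e^{-4.9s},\\
6(T^2-\bar T^2)&\le12T^2b\le0.95(\tau-s),\\
a-\bar a&\le24(0.037+0.63s)+2.64+4.1(\tau-s).
\end{aligned}
$$

Whenever $\Delta\ge0$, it follows that

$$
\dot\Delta\le-0.37e^{-4.9s}+0.06+0.26s+1.02(\tau-s).
$$

The right side is negative on $[0,\tau]$, so $\Delta$ can cross zero only downwards. Its integral is at most

$$
\tau\,(-0.306+0.06+0.64\tau)\le-0.194\,\tau<-0.0135 .
$$

Since $\Delta(0)<0.013$, we conclude that $\Delta(\tau)<0$.

**Step 7: the measured value is attained.** By Step 4, $\Delta(\tau)$ is continuous on the part of $\mathcal C$ in the strip. Suppose it had no zero there. Group the points with $\Delta(\tau)>0$ together with those having $X_0<0.12$, and the points with $\Delta(\tau)<0$ together with those having $X_0>0.33$. By Steps 5 and 6, this splits $\mathcal C$ into two disjoint, non-empty, relatively open sets. That contradicts connectedness, and (IR) follows.

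### 4.4 From the UV to the IR: relating the Higgs and neutrino masses

The following estimates locate the solution. They are not used in the proof.

The light neutrino mass matrix is $\eta\,v^2\,YB^{-1}Y^T/(2v_d)$, where $v=246$ GeV and $\eta\approx0.8$ accounts for the running below $M$ [22]. For $\mathbf Z\propto\mathbb 1$ and arbitrary $Y$, its two non-zero masses satisfy

$$
m_am_b=\frac{\eta^2v^4\det\mathbf X}{4M^2}.
$$

This is the determinant that appears in (4.6). Neglect the Planck-scale quartic couplings, as is appropriate for $f_\lambda\ln(M_{\rm Pl}/M)\gg1$. To first order in $\tau$, the dark sector then shifts the quartic coupling by

$$
-D\tau=-\frac{m_am_b\,M^2}{\pi^2\eta^2v^4}\,\ln\frac{M_{\rm Pl}}M .
$$

All mixing angles, all phases and the dark Yukawa coupling have dropped out. By (3.1), the Higgs mass changes by

$$
\delta M_h\approx-4.3\ {\rm GeV}\times\frac{m_am_b}{(0.05\ {\rm eV})^2}\left(\frac M{10^{14}\ {\rm GeV}}\right)^2\frac{\ln(M_{\rm Pl}/M)}{11.7}. \tag{4.18}
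$$

The required shift of $-3.5$ GeV gives $M\approx9\times10^{13}$ GeV for inverted ordering and $M\approx2\times10^{14}$ GeV for normal ordering. The first value corresponds to $X\approx0.18$, inside the interval in (IR). The scalar mixing angle is $\sin\alpha\approx rv/v_d\sim10^{-12}$.

The neutrino mass scale can also be imposed in (IR) itself. For $m_a=m_b=0.05$ eV and $0.096\le X\le0.33$, the seesaw relation puts $M$ between $4.6\times10^{13}$ and $1.7\times10^{14}$ GeV. It therefore defines an admissible function $\tau$ throughout the strip.

As a check on tree-level matching, consider the one-loop potential of the heavy fermions,

$$
-\frac{m^4}{16\pi^2}\Big(\ln\frac{m^2}{k^2}-\frac32\Big),\qquad m^2=Z\phi_d^2+Xh^2-\frac{X^2h^4}{4Z\phi_d^2}+\dots,
$$

where $h^2=2H^\dagger H$. At $k=M$, its only non-zero second derivative with respect to $(h^2,\phi_d^2)$ at the vacuum shifts $\lambda_H$ by $-X^2/(8\pi^2)$. This strengthens (4.18) by about 4%. It is smaller than $2\times10^{-4}$ in Step 5 and has the favourable sign in Step 6, so (IR) survives its inclusion.

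## 5 Conclusions

The dark fields of [4] can bring the asymptotically safe Higgs mass to its measured value in the full SM, provided that the dark fermion couples to the lepton doublets. Fermion loops then fix the ratio $\lambda_P/\lambda_d$. At leading order, the scalar threshold removes twice the amount that flavour-symmetric neutrinos add to the Higgs quartic coupling. No new charged field and no observable mixing is needed. Unlike the mechanism of [4], this one also operates at the free matter fixed point of [2].

At the interacting fixed point, the dark sector retains a single free parameter. For given gravitational coefficients, the Higgs mass and the neutrino mass scale are both functions of $v_d$. We have shown that both measured values are reached for a suitable $f_y$, but we have not derived that value from gravity. Coefficients of the required size do occur. Eqs. (6) and (11) of [5], at vanishing non-minimal couplings and $(G_*,\Lambda_*)=(11,-4)$, give $f_y\approx0.009$ and $f_\lambda\approx0.21$. The benchmark of [5] has $f_\lambda\approx0.04$, which is covered by (UV) and (F) but not by our proof of (IR).

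The scenario has costs. The dark fermion decays and is not a dark matter candidate. The interacting fixed point gives two degenerate neutrinos and a massless one, so the solar splitting needs a small additional source. At the free fixed point the flavour structure is unconstrained, and (4.18) applies to both orderings. The breaking of the discrete symmetry must precede the end of inflation to avoid domain walls. The potential is bounded from below, but the electroweak vacuum is only a local minimum, as in the SM.

The main theoretical limitation is the approximation (2.1). Non-minimal couplings would change the quartic couplings at $M_{\rm Pl}$, while leaving the flow (4.5) below that scale intact. Including them, together with a computation of $f_y$, would turn the relation between the Higgs and neutrino masses into a test without adjustable parameters.

## References

[1] D. Buttazzo et al., JHEP 12 (2013) 089, arXiv:1307.3536v4.

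[2] M. Shaposhnikov and C. Wetterich, Phys. Lett. B 683 (2010) 196, arXiv:0912.0208.

[3] F. Bezrukov, M. Yu. Kalmykov, B. A. Kniehl and M. Shaposhnikov, JHEP 10 (2012) 140, arXiv:1205.2893.

[4] A. Eichhorn, M. Pauly and S. Ray, JHEP 10 (2021) 100, arXiv:2107.07949.

[5] A. Eichhorn and M. Pauly, arXiv:2005.03661. See also arXiv:2009.13543.

[6] M. Reuter, Phys. Rev. D 57 (1998) 971, arXiv:hep-th/9605030.

[7] A. Eichhorn, arXiv:2606.21522.

[8] A. Eichhorn and A. Held, Phys. Lett. B 777 (2018) 217, arXiv:1707.01107; Phys. Rev. Lett. 121 (2018) 151302, arXiv:1803.04027.

[9] W. Kotlarski, K. Kowalska, D. Rizzo and E. M. Sessolo, arXiv:2304.08959.

[10] S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.

[11] O. Lebedev, arXiv:1203.0156; J. Elias-Miró, J. R. Espinosa, G. F. Giudice, H. M. Lee and A. Strumia, arXiv:1203.0237.

[12] A. Eichhorn, Y. Hamada, J. Lumma and M. Yamada, Phys. Rev. D 97 (2018) 086004, arXiv:1712.00319.

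[13] J. H. Kwapisz, arXiv:1907.12521. See also M. Reichert and J. Smirnov, arXiv:1911.00012, and *Planck-Scale Higgs Criticality Points to a TeV-Scale $B-L$ Sector and Resonant Leptogenesis*, arXiv:2612.40851.

[14] G. Domènech, M. Goodsell and C. Wetterich, arXiv:2008.04310.

[15] K. Müürsepp and D. Rizzo, arXiv:2611.40975.

[16] Á. Pastor-Gutiérrez, J. M. Pawlowski and M. Reichert, arXiv:2207.09817.

[17] C. Wetterich, arXiv:2601.16731.

[18] A. Chikkaballi, K. Kowalska and E. M. Sessolo, arXiv:2308.06114; G. P. de Brito, A. Eichhorn, A. D. Pereira and M. Yamada, arXiv:2505.01422.

[19] K. Kawana, arXiv:1411.2097; O. Fischer, arXiv:1607.00282.

[20] M. Di Mauro, arXiv:2607.28754.

[21] M. E. Machacek and M. T. Vaughn, Nucl. Phys. B 236 (1984) 221; Nucl. Phys. B 249 (1985) 70.

[22] S. Antusch, J. Kersten, M. Lindner and M. Ratz, Nucl. Phys. B 674 (2003) 401, arXiv:hep-ph/0305273.
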